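# Edge precolouring extension of hypercubes beyond the Evans bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Casselgren, Markström and Pham characterized the extendable precolourings of at most $d$ edges of the hypercube $Q_d$. For large $d$, we show that a precolouring of at most $2d-4$ edges extends if and only if Hall's condition holds at every vertex, and that $2d-4$ is best possible. We also give a local criterion for extendability that is valid for quadratically many precoloured edges. The method applies to all Cartesian powers $K_{n,n}^d$ with $d\ge2$. It proves the Evans-type conjecture of Casselgren, Markström and Pham for all but finitely many pairs $(n,d)$.

## 1. Introduction

Let $\Gamma=K_{n,n}^d$ be the Cartesian product of $d\ge 2$ copies of $K_{n,n}$. It is bipartite and regular of degree $D=nd$. For $n=1$ it is the hypercube $Q_d$. Put $\lambda=\max(n,2)$.

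A *colouring* is a proper edge colouring of $\Gamma$ with colours $1,\dots,D$. A *precolouring* $\varphi$ is such a colouring of a subset of the edges. We write $|\varphi|$ for the number of coloured edges, $\varphi(v)$ for the set of colours at $v$, and $\deg v=|\varphi(v)|$. To *complete the star* of $v$ is to colour its $k_v=D-\deg v$ uncoloured edges so that the precolouring stays proper.

### Known results

Evans' conjecture states that every precolouring of at most $n-1$ edges of $K_{n,n}$ extends. It was proved for large $n$ by Häggkvist [9], and in full by Smetaniuk [11] and by Andersen and Hilton [1].

Casselgren, Markström and Pham [5] proved that every precolouring of at most $d-1$ edges of $Q_d$ extends, and they characterized the extendable precolourings of exactly $d$ edges. They conjectured that every precolouring of at most $nd-1$ edges of $K_{n,n}^d$ extends. The results above settle the cases $d=1$ and $n\le2$.

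Later work gave Evans-type theorems for certain products with $K_2$ [7] and for powers of cycles [4]. Larger precolourings of $Q_d$ are known to extend if they are well spread out:

- Bärnkopf [2] proved this for induced matchings.
- Casselgren, Markström and Pham [6] proved it when at most $\alpha d$ edges are precoloured at each vertex, and each 27-neighbourhood contains at most $\alpha d$ precoloured edges of each colour and of each direction. Here $\alpha>0$ is a very small constant.

To my knowledge, no characterization was known for arbitrary precolourings of more than $d$ edges of $Q_d$, and the conjecture was open for $n\ge3$, $d\ge2$.

### New results

A *rectangle* at $v$ is a pair $(X,C)$ of nonempty sets such that:

- the vertices of $X$ are joined to $v$ by uncoloured edges;
- the colours of $C$ are missing at $v$;
- $C\subseteq\varphi(x)$ for all $x\in X$.

It is an *obstruction* if $|X|+|C|=k_v+1$. By Hall's theorem, the star of $v$ can be completed if and only if there is no obstruction at $v$.

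A rectangle accounts for $|X||C|$ distinct coloured edges, none of them at $v$. Hence an obstruction forces
$$|\varphi|\ge \deg v+|X||C|=D+(|X|-1)(|C|-1).\tag{1}$$

**Theorem 1.** *There is an absolute constant $D_0$ such that the following holds for $D\ge D_0$. A precolouring of at most $2D-\lambda-2$ edges of $\Gamma$ extends if and only if it has no obstruction. This fails for $2D-\lambda-1$ edges.*

For the hypercube the bound is $2d-4$. When $|\varphi|=d$, inequality (1) forces $|X|=1$ or $|C|=1$, which gives conditions (C1)–(C3) of [5]. When $|\varphi|<D$ there is no obstruction, so we obtain the following.

**Corollary 2.** *If $nd\ge D_0$, every precolouring of at most $nd-1$ edges of $K_{n,n}^d$ extends.*

Beyond $2d-4$ edges one must consider several stars together, but extendability remains a local property. Call a vertex $v$ of $Q_d$ *loaded* if $\deg v\ge d/3$ or some colour appears at $d/2$ or more neighbours of $v$.

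**Theorem 3.** *There is an absolute constant $\kappa_0>0$ such that the following holds. A precolouring of $m\le\kappa_0d^2$ edges of $Q_d$ has at most $14m/d$ loaded vertices, and it extends if and only if their stars can be completed simultaneously.*

Both theorems rest on a general result. A colour is *available* on an edge if the edge is uncoloured and the colour is missing at both ends. A precolouring has two kinds of *demands*:

- an uncoloured edge, whose *options* are the colours available on it;
- a pair $(v,c)$ with $c\notin\varphi(v)$, called a *$c$-demand*, whose *options* are the edges at $v$ on which $c$ is available.

**Theorem 4.** *For every $\delta>0$ there is $\kappa>0$, independent of $n$ and $d$, such that the following holds. If a precolouring of $\Gamma$ has at most $\kappa D^2$ edges and every demand has at least $\delta D$ options, then it extends.*

The order $D^2$ is best possible for every $\delta<1/2$ (Section 4). The constants are not optimized, and $D_0$ is large. Thus Theorem 1 does not replace [5] in small dimensions, and finitely many cases of the conjecture remain open.

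The strategy of modifying a standard colouring by switching short two-coloured cycles goes back to Chetwynd and Häggkvist [8] and is also used in [3, 6]. The new ingredient is Lemma 6. It recolours one edge with a bounded number of changes, even next to vertices all of whose edges are fixed.

Throughout, $O(\cdot)$ hides absolute constants.

## 2. Preliminaries

### Blockers and neighbourhoods

A coloured edge *blocks* an uncoloured edge if the two are adjacent. It *blocks* $(v,c)$ if it is at $v$, or if it has colour $c$ and is at a neighbour of $v$. Since $\Gamma$ is bipartite, each blocker rules out at most one of the $D$ potential options. Colouring one more edge therefore removes at most one option from each remaining demand, and completing a star removes at most two.

Two distinct vertices with a common neighbour either differ in one coordinate and have $n$ common neighbours, or differ in two coordinates and have two. So, for distinct $u,v,w$,
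$$|N(u)\cup N(v)|\ge 2D-\lambda,\qquad |N(u)\cup N(v)\cup N(w)|\ge 3D-2\lambda-2.\tag{2}$$
The second bound follows by inclusion–exclusion if some two of the vertices have at most two common neighbours. Otherwise all three differ only in one and the same coordinate, and the union has size $3D-2n$.

### The standard colouring

Properly edge-colour each factor $K_{n,n}$ with its own set of $n$ colours. This gives a colouring $\sigma$ of $\Gamma$. Let $v^\gamma$ be the neighbour of $v$ with $\sigma(vv^\gamma)=\gamma$. The map $v\mapsto v^\gamma$ exchanges the two sides of one factor, so it is an automorphism of $\Gamma$.

For $e=uv$ and $\gamma\ne\sigma(e)$, put $e^\gamma=u^\gamma v^\gamma$, and let $Q(e,\gamma)$ be the 4-cycle $uvv^\gamma u^\gamma$. To *switch* a two-coloured cycle is to interchange its two colours.

Let $T_1$ be the set of colours of the first $\lfloor d/2\rfloor$ factors, and let $T_2$ be the rest. Then $|T_i|\ge D/3$. A colour in $T_i$ has *type $i$*, as does an edge whose $\sigma$-colour is in $T_i$. The edges $e$ and $e^\gamma$ have the same type. If $e$ and $\gamma$ have opposite types, then $\sigma(e^\gamma)=\sigma(e)$, so $Q(e,\gamma)$ is two-coloured under $\sigma$.

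An *$i$-fibre* is a component of the subgraph formed by the edges of type $i$. The vertices of a 1-fibre lie in distinct 2-fibres, and vice versa.

Let $Z$ be a set of at most $t^2/2$ edges. A fibre is *heavy* if more than $t$ edges of $Z$ have an end in it, and *light* otherwise. There are at most $t$ heavy fibres of each type. With respect to $(Z,t)$, a vertex is

- *clean* if both its fibres are light;
- *good* if at least one of its fibres is light;
- *bad* if it is not good.

An edge is *good* if both its ends are good.

**Lemma 5.**

(a) *Every neighbour of a clean vertex is good.*

(b) *If $uv$ is good, then for some $i$ the $i$-fibres of $u$ and $v$ are both light.*

(c) *For any vertex $v$ and matching $M$, at most $4t$ neighbours of $v$ lie on edges of $M$ that are not good.*

*Proof.* Adjacent vertices share a fibre, which gives (a). For (b), use the fibre containing $uv$ if it is light, and the other two fibres otherwise.

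For (c), consider the neighbours $w$ in the 1-fibre of $v$. At most $t$ of them have a heavy 2-fibre. Suppose $w$ has a light 2-fibre and $ww'\in M$ is not good. Then $w'$ is bad, so it is not in the 2-fibre of $w$. It is therefore one of the at most $t$ bad vertices in the 1-fibre of $v$. This gives at most $2t$ neighbours, and the other type is symmetric. ∎

## 3. Recolouring one edge

**Lemma 6.** *There is an absolute constant $K$ such that for every $\delta>0$ there is $\varepsilon>0$ for which the following holds when $D$ is large. Put $t=\varepsilon D$. Let $f$ be a colouring and $F$ a set of edges, and suppose that $Z=F\cup\{e:f(e)\ne\sigma(e)\}$ has at most $t^2/2$ edges. Suppose also that:*

(T1) *every vertex has either all of its edges, or at most $t$ of them, in $F$;*

(T2) *every demand $(v,c)$ of $f|_F$ has at least $\delta D$ options.*

*If $c$ is available on an edge $y$ in $f|_F$, then some colouring gives $y$ colour $c$, agrees with $f$ on $F$, and differs from $f$ on at most $K$ edges.*

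*Proof.* Take $\varepsilon$ sufficiently small in terms of $\delta$. The words light, good and clean always refer to the initial $(Z,t)$. The letter $f$ denotes the current colouring, and the *$c$-edge* at a vertex is its edge of current colour $c$.

Initially the edges of $Z$ are *marked*. We mark every edge that we recolour, and sometimes others. Unmarked edges are *free*, and they have their $\sigma$-colours. A vertex is *fresh* if it is clean and all its edges are free.

Each step below calls earlier steps a bounded number of times. So the total number of edges we mark or recolour is at most an absolute constant $K$, and we may assume $K\le t$. A good vertex then always has at most $2t$ marked edges. Moreover:

> (F) If the $i$-fibre of $v$ is light, then $v^\gamma$ is fresh for all but $O(t)$ colours $\gamma\in T_i$.

Indeed, at most $t$ vertices of that fibre are not clean, and at most $4t$ lie on marked edges.

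Steps 1–4 obey the following rule. **A step recolours only its named edges and good edges that were free when it began.** Marking an edge thus protects it unless it is named.

**Step 1.** *Let $M$ be a matching of at most two free edges with clean ends. Give each $e\in M$ a target colour $c_e$, and suppose that $vv^{c_e}$ is free for both ends $v$ of $e$. Then all edges of $M$ can be given their targets. There are no named edges.*

Mark $M$ and the edges $vv^{c_e}$. For a colour $c$, put
$$M_c=\{e\in M:c_e=c\ne\sigma(e)\},\qquad N_c=\{vv^c:v\in V(M_c)\}.$$
The sets $N_c$ are disjoint from $M$ and from each other. We treat the colours in turn, each time changing only $M_c$, $N_c$ and free edges.

Choose $\gamma$ of type opposite to $c$ so that $v^\gamma$ is fresh for all $v\in V(M_c)$ and $ww^\gamma$ is free for all $w\in V(N_c)$. This is possible by (F) and Lemma 5(a). The cycles $Q(e,\gamma)$, $e\in N_c$, are then coloured with $c$ and $\gamma$. Each has exactly one marked edge, so they are distinct and hence vertex-disjoint. Switch them.

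Now let $e=uv\in M_c$. The edges $uu^\gamma$ and $vv^\gamma$ have colour $c$. Neither $e$ nor $e^\gamma$ has been changed, since $\sigma(e)\notin\{c,\gamma\}$ and the automorphism $x\mapsto x^\gamma$ preserves the $\sigma$-colour classes $c$ and $\gamma$. Mark all these edges $e^\gamma$.

For each $e\in M_c$ in turn, choose $\beta$ of type opposite to $e$ so that the $\beta$-images of the four ends of $e$ and $e^\gamma$ are fresh. Switch the disjoint two-coloured cycles $Q(e,\beta)$ and $Q(e^\gamma,\beta)$. Both $e$ and $e^\gamma$ now have colour $\beta$, so switching $Q(e,\gamma)$ gives $e$ colour $c$.

Every vertex used is clean or adjacent to a clean vertex, so all recoloured edges are good.

**Step 2 (rotation by $\gamma$).** *Let $M$ be a matching of at most two marked edges, and suppose that $v^\gamma$ is fresh for all $v\in V(M)$. Then we can give each $uv\in M$ colour $\gamma$, and give its old colour to $uu^\gamma$ and $vv^\gamma$. The named edges are those of $M$.*

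The edges $vv^\gamma$, $v\in V(M)$, are free and good, and have colour $\gamma$. Hence $f(e)\ne\gamma$ for $e\in M$. Mark the edges $vv^\gamma$, and apply Step 1 to give each $e^\gamma$ the colour $f(e)$. Then switch the cycles $Q(e,\gamma)$.

**Step 3.** *If $e=uv$ and the $c$-edges $uu'$ and $vv'$ are good, then we can give $e$ colour $c$. The named edges are these three.*

Assume $f(e)\ne c$, and mark the three edges. By Lemma 5(b) and (F), we can rotate $uu'$ and then $vv'$. After renaming, we may therefore assume that $u'$ and $v'$ are clean.

Choose $i$ for $e$ by Lemma 5(b). By (F), we can rotate $\{uu',vv'\}$ by some $\gamma\in T_i$. Now $uu^\gamma$ and $vv^\gamma$ have colour $c$, and $u^\gamma,v^\gamma$ are clean. Mark $e^\gamma$, which was free before this rotation. Rotate $\{e,e^\gamma\}$ by some $\beta\in T_i$, and switch $Q(e,\gamma)$.

**Step 4.** *Let $P=x_1\dots x_\ell$, with $\ell\in\{3,4\}$, be a two-coloured path. Its boundary edges are the edges at $x_1$ and $x_\ell$ that continue the alternation. If they are good, then we can interchange the two colours on $P$. The named edges are those of $P$ and the boundary edges.*

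If the boundary edges coincide, switch the resulting 4-cycle. Otherwise mark all named edges.

Choose $\gamma_1\in T_1$ and $\gamma_2\in T_2$ independently and uniformly at random, and put
$$x^*=(x^{\gamma_1})^{\gamma_2}=(x^{\gamma_2})^{\gamma_1}.$$
For any vertex $x$, the 2-fibre of $x^{\gamma_1}$ is light for all but $t$ choices of $\gamma_1$. By (F), $x^*$ is therefore fresh with probability $1-O(\varepsilon)$. If the $i$-fibre of $x$ is light, the same holds for $x^{\gamma_i}$.

Since $x_1$ and $x_\ell$ are good, for suitable $i,j,\gamma_1,\gamma_2$ all inner vertices of the walk
$$x_1,\ x_1^{\gamma_i},\ x_1^*,\ \dots,\ x_\ell^*,\ x_\ell^{\gamma_j},\ x_\ell$$
are fresh. Take an $x_1$–$x_\ell$ path $R$ in this walk. Then $P\cup R$ is an even cycle. Assign target colours to $R$ that continue the alternation on $P$. Mark $R$, and use Step 3 to give its edges their targets one at a time.

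To see that this is possible, consider an edge of $R$ with target $c$. A $c$-edge at one of its ends is neither an edge of $P$ nor a previously treated edge. At an inner vertex of $R$, this $c$-edge is good and was free when Step 4 began. At $x_1$ or $x_\ell$, it is the boundary edge, which has not been named before. So Step 3 applies, and it preserves $P$ and the treated edges.

Finally, switch $P\cup R$.

**Open vertices.** Let $F'$ consist of $F$ and at most two further marked edges. A vertex is *$c$-open* if its $c$-edge is good and not in $F'$. We never change $F$, so (T1), (T2) and Lemma 5(c) give:

> (O1) If the $c$-edge at $v$ is not in $F$, then $v$ has at most $t+2$ edges in $F'$ and at least $\delta D-O(t)$ neighbours that are $c$-open.

All edges outside $P$ that Step 4 recolours are good. Hence:

> (O2) If Step 4 changes no edge of $F'$ and $c$ is not a colour of $P$, then $c$-open vertices remain $c$-open.

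**Step 5.** *Let $uv\notin F'$ have colour $c$. Let $W$ be a set of at least $\delta D/2$ neighbours of $u$ that are $c$-open, and let $\alpha\ne c$ be a colour. Then, for some $w\in W$, we can exchange the colours of $uv$ and $uw$ so that $F'$ is unchanged and all $\alpha$-open vertices remain $\alpha$-open.*

For $w\in W$, let $z(w)$ be the neighbour of $v$ with $f(vz(w))=f(uw)$. The map $z$ is injective. Delete from $W$ the $O(t)$ vertices for which $w=v$, $uw\in F'$, $vz(w)\in F'$ or $f(uw)=\alpha$.

Let $W'$ be the set of $c$-open neighbours $w'\ne u$ of $v$ with $vw'\notin F'$ and $f(vw')\ne\alpha$. By (O1), both $W$ and $W'$ have size at least $\delta D/3$.

For distinct $z,w'\in N(v)$, the boundary edges of the path $zvw'$ are the $f(vw')$-edge at $z$ and the $f(vz)$-edge at $w'$. By Lemma 5(c), applied to each colour class, at most $8tD$ ordered pairs $(z,w')$ have a boundary edge that is not good. Each marked edge is a boundary edge for at most two ordered pairs, because its colour and its end in $N(v)$ determine $\{z,w'\}$.

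So only $O(\varepsilon D^2)$ pairs are excluded. We can therefore choose $w\in W$ and $w'\in W'$, with $z=z(w)\ne w'$, such that both boundary edges of $zvw'$ are good and free.

Mark $uv$ and $uw$, and apply Step 4 to $zvw'$. No named edge lies in $F'$ or contains $u$. The path $wuvw'$ is now two-coloured, and $w,w'$ are still $c$-open by (O2). Apply Step 4 to $wuvw'$. Again $F'$ is unchanged. Neither path uses $\alpha$, so (O2) gives the last assertion.

**Conclusion.** Let $y=uv$ and $c$ be as in the lemma. The $c$-edges at $u$ and $v$ are never in $F$. Call a colour *rare* if it occurs on at most $t$ edges of $F$. All but at most $t$ colours are rare.

Apply Step 5 to $y$ with $F'=F$, taking for $W$ the $f(y)$-open neighbours $w$ of $u$ for which $f(uw)$ is rare and different from $c$. Afterwards $y$ has a rare colour $\alpha\ne c$. By Lemma 5(c), all but $O(t)$ neighbours of any vertex are $\alpha$-open at any time.

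Put $F'=F\cup\{y\}$. Apply Step 5 to the $c$-edge at $u$, taking for $W$ the neighbours that are both $c$-open and $\alpha$-open. The $c$-edge at $u$ becomes $uw$, where $w$ is $\alpha$-open. Add $uw$ to $F'$ and do the same at $v$, obtaining $vw'$.

The path $wuvw'$ has colours $c,\alpha,c$. Its boundary edges are good, and neither they nor its own edges lie in $F$. Step 4 now gives $y$ colour $c$ without changing $F$. ∎

## 4. Quadratically many edges

### Proof of Theorem 4

Assume $\delta\le1/3$, and take $\varepsilon$ from Lemma 6 applied with $\delta/2$. Choose $\eta$ sufficiently small in terms of $\delta,\varepsilon,K$, and then $\kappa$ sufficiently small in terms of $\eta$. We may assume that $D$ is large, since otherwise $\kappa D^2<1$.

Put $s=\eta D$, $S=\{v:\deg v>s\}$ and $k=|S|$. Since $k\le 2\kappa D/\eta$, we have $k\le s$ and $\kappa D^2+kD\le s^2/2$.

Complete the stars of $S$ one at a time. Throughout this process, every demand has at least $\delta D-2k\ge\delta D/2$ options. In an obstruction $(X,C)$ at $v$, an edge $vx$ with $x\in X$ has at most $|X|-1$ options, and a demand $(v,c)$ with $c\in C$ has at most $|C|-1$. An obstruction would therefore need more than $\delta^2D^2/4>s^2/2$ coloured edges. So the process succeeds.

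Call the result $\psi$. It has at most $s^2/2$ edges, and each vertex outside $S$ has at most $2s$ of them.

Start with $f=\sigma$ and $F=\emptyset$. We enlarge $F$ to the domain of $\psi$, maintaining $f=\psi$ on $F$. To *fix* an edge is to give it its $\psi$-colour by Lemma 6 and add it to $F$. In total we shall use $O(s^2)$ applications of the lemma and $O(s^2)$ switches of 6-cycles. The size hypothesis of the lemma therefore always holds, and only (T1) and (T2) need checking.

**Phase 1: edges meeting $S$.** In this phase, each set to which we apply Lemma 6 consists of edges meeting $S$ and at most three others. So it has at most $k+3$ edges of each colour. Each vertex will have all of its edges, or at most $k+3$ of them, in the set. Hence (T1) and (T2) hold.

First fix all edges with both ends in $S$. Then treat the vertices $v\in S$ in turn. Let $E_v$ be the set of edges from $v$ to vertices outside $S$. The colourings $f$ and $\psi$ use the same set of colours on $E_v$.

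Say that a colour is *allowed* on $vw\in E_v$ if it is not on an edge of $F$ at $w$. The current colour and the $\psi$-colour of an edge are allowed on it. Each edge has at most $k$ disallowed colours, and each colour is disallowed on at most $k$ edges.

*We can exchange the colours $a=f(vw)$ and $b=f(vw')$ of two edges of $E_v$, leaving the rest of $F\cup E_v$ unchanged, provided the new colours are allowed.*

To do so, choose $\gamma$ such that $w^\gamma,v^\gamma,(w')^\gamma$ lie outside $S$ and on no edge of $F\cup E_v$ coloured $a$ or $b$. This excludes at most $15k$ colours. Apply Lemma 6 four times to colour the path
$$w,\ w^\gamma,\ v^\gamma,\ (w')^\gamma,\ w'$$
with $b,a,b,a$, each time preserving $F\cup E_v$ and the path edges already treated. Then switch the 6-cycle formed by this path and $w'vw$.

We use these exchanges to sort $E_v$. Call an edge *wrong* if $f$ and $\psi$ differ on it. Let $e_1\in E_v$ be wrong, and define $e_2,e_3\in E_v$ by $f(e_2)=\psi(e_1)$ and $f(e_3)=\psi(e_2)$. These are also wrong. If $e_3=e_1$, one exchange corrects both $e_1$ and $e_2$.

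Otherwise choose another edge $e_0\in E_v$ such that $f(e_0)$ is allowed on $e_1,e_2,e_3$ and $f(e_1)$ is allowed on $e_0$. At most $4k+3$ edges are excluded. Exchange colours on $(e_0,e_1)$, then on $(e_1,e_2)$, then on $(e_2,e_3)$. This corrects $e_1$ and $e_2$, and spoils at most $e_0$.

So at most $3D$ exchanges give $f=\psi$ on $E_v$. Add $E_v$ to $F$.

**Phase 2: the remaining edges.** Condition (T1) holds from now on, since $2s\le\varepsilon D$. In this phase, good and bad refer to $(\operatorname{dom}\psi,s)$. The vertices of $S$ are bad.

First fix the edges of $\psi$ that are not good. While doing so, $F$ contains no good edge. By Lemma 5(c), each colour of $f|_F$ appears at no more than $4s$ neighbours of any vertex. So every demand $(v,c)$ has at least $D-6s$ options.

Finally fix the good edges of $\psi$. Consider a demand $(v,c)$ of $f|_F$. If $v$ is bad, this is also a demand of $\psi$, so it has at least $\delta D/2$ options. If $v$ is good, it has at least $D/3-s\ge\delta D/2$ options inside a light fibre. Thus (T2) holds throughout. ∎

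### Proof of Theorem 3

At most $6m/d$ vertices have $\deg v\ge d/3$.

Suppose that colour $c$ is used $m_c$ times, and that $j$ vertices on one side each have at least $d/2$ neighbours at which $c$ appears. Two vertices have at most two common neighbours, so $m_c\ge jd/2-j(j-1)$. This is at least $jd/4$ if $j\le d/4+1$. For $\kappa_0<1/16$, the value $j=\lceil d/4\rceil$ is therefore impossible, and so $j\le4m_c/d$. Summing over both sides and all colours gives at most $14m/d$ loaded vertices in total.

The stated condition is clearly necessary. Conversely, complete the stars of all loaded vertices. There are now at most $15m$ coloured edges. Each remaining demand involves only vertices that were not loaded, so it has at least $d/6-28m/d$ options. For small $\kappa_0$, Theorem 4 applies with $\delta=1/7$. ∎

### Sharpness of Theorem 4

Let $d=2a-1$ with $a\ge3$, and let $x_1,\dots,x_a$ be the neighbours of a vertex $v$ of $Q_d$ in directions $1,\dots,a$. At $x_i$, use colours $1,\dots,a$ on the edges in directions $a+1,\dots,d$ and $(i\bmod a)+1$. The other ends of these $a^2$ edges are distinct, so every demand has at least $a-2$ options. However, $(\{x_1,\dots,x_a\},\{1,\dots,a\})$ is an obstruction at $v$.

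## 5. Completing two stars

**Lemma 7.** *If $m=|\varphi|\le2D-\lambda-2$ and $\varphi$ has no obstruction, then the stars of any two vertices $u,v$ can be completed simultaneously.*

*Proof.* Suppose not. Let $g$ and $g'$ be completions of the stars of $u$ and $v$, respectively. Degrees always refer to $\varphi$.

**Case 1: $u$ and $v$ are on opposite sides.** The completions can conflict only on $uv$, so $uv$ is an uncoloured edge. Put $\alpha=g(uv)$ and $\beta=g'(uv)$.

Colouring $uv$ with $\alpha$ creates an obstruction at $v$. So $\varphi$ has a rectangle $(X,C)$ at $v$ with $u\notin X$, $\alpha\notin C$ and $|X|+|C|=k_v$. Under $g'$, the colours of $C$ occupy all the previously uncoloured edges at $v$ that do not go to $X$. Hence $\beta\in C$. Symmetrically, there is a rectangle $(X',C')$ at $u$ with $v\notin X'$, $\beta\notin C'$, $\alpha\in C'$ and $|X'|+|C'|=k_u$.

Let $a,b,a',b'$ be the sizes of $X,C,X',C'$, and assume by symmetry that $a\le a'$. Neither rectangle uses an edge at $u$ or $v$. Let $h$ be the number of edges they share. Then
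$$m\ge 2D-2+(a-1)(b-1)+(a'-1)(b'-1)-h.$$
Shared edges join $X$ to $X'$ and have colours in $C\cap C'$. If $a'=1$, then $h\le1$. If $a'\ge2$, then
$$h\le a(\min(b,b')-1)\le(a-1)(b-1)+(a'-1)(b'-1).$$
Either way $m\ge2D-3$, a contradiction.

**Case 2: $u$ and $v$ are on the same side.** Put $Y=N(u)\cup N(v)$. Call $y\in Y$ *bare* if $\deg y=0$, and let $p$ be the number of bare vertices. By (2), $\sum_{y\in Y}\deg y\le m\le|Y|-2$. Hence
$$p\ge2+\sum_{y\in Y\text{ not bare}}(\deg y-1).\tag{3}$$

Adding $g$ to $\varphi$ creates an obstruction $(X,C)$ at $v$. Put $b=|C|$. Exactly $b-1$ uncoloured edges at $v$ do not go to $X$. Since $g$ adds at most one colour at each vertex of $X$, we have:

> (∗) Every $x\in X$ has $\deg x\ge b-1$. If equality holds, then $ux$ is an uncoloured edge, $g(ux)\in C$, and $\varphi(x)=C\setminus\{g(ux)\}$.

Define $(X',C')$ and $b'$ at $u$ symmetrically, using $g'$.

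If $b\ge2$, then $v$ has at most $b-1$ bare neighbours. If $b=1$, then by (∗) it has at most one, and that one is adjacent to $u$. The symmetric statements hold for $u$. So $b=1$ would give $p\le\max(b'-1,1)$, whereas (3) gives $p\ge\max(b',2)$. Hence $b\ge2$, and likewise $b'\ge2$.

Suppose that $X=X'=\{x\}$. Then $g(ux)$ is the only colour available on $vx$, and $g'(vx)$ is the only colour available on $ux$. These colours are equal, so the star of $x$ cannot be completed, a contradiction.

We may therefore choose distinct $x\in X$ and $x'\in X'$. By (3),
$$b+b'-2\ge p\ge\deg x+\deg x'\ge b+b'-2.$$
Equality holds throughout. So $\deg x=b-1$ and $\deg x'=b'-1$, and $v$ and $u$ have exactly $b-1$ and $b'-1$ bare neighbours, respectively. Thus $X$ consists of all non-bare vertices joined to $v$ by uncoloured edges, and similarly for $X'$. In particular, $X$ and $b$ do not depend on the choice of $g$.

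By the symmetric form of (∗), $vx'$ is an uncoloured edge. Hence $x'\in X$ and $b'\ge b$. By symmetry $b=b'$. Applying (∗) to both $x$ and $x'$ shows that, for *every* completion $g$,
$$C=\varphi(x)\cup\varphi(x')\quad\text{and}\quad g(ux),\,g(ux')\in C.$$
Only $b-2$ colours of $C$ remain for the $b-1$ bare neighbours of $u$. So $g(uy)\notin C$ for some bare neighbour $y$. Exchanging the colours of $uy$ and $ux$ gives a completion in which the colour of $ux$ is not in $C$, a contradiction. ∎

## 6. Proof of Theorem 1

An obstruction clearly prevents extension. So assume that $m=|\varphi|\le2D-\lambda-2$ and that $\varphi$ has no obstruction. In particular, every demand has an option.

Fix a sufficiently small absolute constant $\delta>0$, and let $D$ be large. Call a demand *critical* if it has fewer than $\delta D$ options. A critical demand has more than $(1-\delta)D$ blockers.

It suffices to satisfy all critical demands by completing at most two stars and colouring at most four further edges. There are then at most $5D$ coloured edges, every remaining demand has at least $\delta D-8$ options, and Theorem 4 applies.

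Call demands $(u,c)$ and $(v,c)$ *twins* if $u$ and $v$ are on opposite sides. Given one option for each twin, we can satisfy both. Indeed, either one of these options is $uv$, which satisfies both, or they are disjoint edges.

**Lemma 8.** *Each of the following families can be satisfied by completing at most two stars and colouring at most four further edges:*

(i) *all demands containing one of two given vertices;*

(ii) *all demands containing a given vertex $w$, together with twins $(u,c),(v,c)$;*

(iii) *twins of colour $c$, together with twins of colour $c'\ne c$;*

(iv) *all critical $c$-demands, for a given colour $c$.*

*Proof.* Part (i) is Lemma 7.

(ii) By (i) we may assume $w\notin\{u,v\}$. Say $v$ is on the side of $w$.

Suppose first that $uw$ is the only option of $(u,c)$. Complete the stars of $w$ and $u$, and keep only the new edges at $w$. Then $uw$ has colour $c$. The only option of $(v,c)$ that this could destroy is $vu$, which was not an option. So $(v,c)$ can still be satisfied.

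Otherwise complete the stars of $w$ and $v$, and again keep only the new edges at $w$. Then $(v,c)$ still has an option. The demand $(u,c)$ is either satisfied or loses at most the option $uw$. So both twins can be satisfied.

(iii) Let $M_0$ be the set of edges that are the only option of one of the two $c'$-demands. It is a matching, since these twins can be satisfied together. By Lemma 7, no edge is the only option of both a $c$-demand and a $c'$-demand. So each $c$-demand has an option outside $M_0$, and we can satisfy both $c$-demands by a matching $M$ disjoint from $M_0$. Each $c'$-demand then has an option outside $M$.

(iv) Consider $c$-demands at a set $U$ of vertices on one side. Every vertex of $N(U)$ with no coloured edge is an end of one of their options, and there are at least $|N(U)|-m$ such vertices. By (2), this number is at least $2$ if $|U|=2$, and at least $D-\lambda\ge D/2$ if $|U|=3$.

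Hence each side has at most two critical $c$-demands. By Hall's theorem, their vertices are covered by a matching of edges on which $c$ is available. The Mendelsohn–Dulmage theorem [10] states that if a subset of each side of a bipartite graph can be covered by a matching, then one matching covers both subsets. At most four edges of that matching are needed. ∎

### The structure of the critical demands

Call demands *disjoint* if they have no vertex in common. The definition of a blocker gives three facts.

- **(B1)** Two disjoint demands share at most three blockers, unless both are $c$-demands for the same $c$.
- **(B2)** The common blockers of distinct demands $(u,c)$ and $(v,c)$ have colour $c$, except possibly $uv$. If $u$ and $v$ are on the same side, there are at most $\lambda$ of them.
- **(B3)** A demand that is not a $c$-demand has at most two blockers of colour $c$.

Regard each demand $(v,c)$ as a pendant edge at $v$. If there are no three pairwise disjoint critical demands, then by König's theorem two vertices cover all critical demands, and Lemma 8(i) applies.

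So let $z_1,z_2,z_3$ be pairwise disjoint and critical. Since $m<2D$, (B1) shows that two of them, say $z_1$ and $z_2$, are $c$-demands for the same colour $c$. By Lemma 8(iv), we may assume that some critical demand $z$ is not a $c$-demand. Take $z=z_3$ if $z_3$ is not a $c$-demand. In either case $z$ is disjoint from some critical $c$-demand, so (B1) gives
$$2D-\lambda-2\ge m\ge2(1-\delta)D-3.$$
Thus $\lambda=O(\delta D)$.

Below, "few" means $O(\delta D)$ and "almost all" means all but few. By (B1) and (B2), disjoint demands that are not twins share few blockers.

Let $A$ be the set of edges of colour $c$, and let $R$ be the set of all other coloured edges. By (B3), at least $(1-\delta)D-2$ edges of $R$ block $z$. With few exceptions, an edge of $R$ blocks at most one of the $z_i$, and an edge of $A$ blocks at most two. Counting the blockers of $z_1,z_2,z_3$ gives
$$3(1-\delta)D\le |R|+2|A|+O(\delta D)=2m-|R|+O(\delta D)\le3D+O(\delta D).$$
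All these estimates are therefore tight up to $O(\delta D)$. So $|A|$ and $|R|$ are both $D+O(\delta D)$, almost all of $R$ blocks $z$, and almost every edge of $A$ blocks two of the $z_i$.

*We may assume that almost all of $A$ blocks both $z_1$ and $z_2$.* If $z_3$ is not a $c$-demand, this follows from (B3). Otherwise relabel so that $z_1$ and $z_3$ are on the same side. They share few blockers, so almost all of $A$ blocks $z_2$. The demand $z$ cannot meet both $z_1$ and $z_3$, so assume it is disjoint from $z_1$. By (B1), few edges of $R$ block $z_1$. Since $z_1$ is critical, almost all of $A$ blocks it.

In particular, $z_1$ and $z_2$ are twins. Every other critical demand has few blockers in $A$. For a $c$-demand this follows from (B2), since it is on the side of $z_1$ or $z_2$. For any other demand it follows from (B3). So every other critical demand is blocked by almost all of $R$, and any two of them share a vertex or are twins.

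If these other demands pairwise share a vertex, then by König's theorem one vertex covers them all, and Lemma 8(ii) applies.

Otherwise two of them are twins of some colour $c'$. By (B2), almost all of $R$ has colour $c'$, so $c'\ne c$. By (B2) and (B3), no further demand is blocked by almost all of $R$. These four demands are thus the only critical ones, and Lemma 8(iii) applies.

This proves that $\varphi$ extends.

### Sharpness

Choose $u,v$ with exactly $\lambda$ common neighbours, and let $x$ be one of them. Precolour:

- the edges from $u$ to $N(u)\setminus N(v)$ with $2,\dots,D-\lambda+1$;
- the edges from $v$ to $N(v)\setminus N(u)$ with $3,\dots,D-\lambda+2$;
- with colour 1, a matching of $\lambda-1$ edges that avoids $u,v$ and covers all common neighbours except $x$.

The matching can be chosen greedily. There are $2D-\lambda-1$ coloured edges. An extension would have to use colour 1 on both $ux$ and $vx$, so none exists.

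The star of $u$ can be completed by giving $ux$ colour 1 and assigning the other missing colours arbitrarily. The same holds for $v$.

Every other vertex has at most one coloured edge, so an obstruction $(X,C)$ there would need $|X|+|C|\ge D$. If $X\subseteq\{u,v\}$, then $|X|+|C|\le D-\lambda+1<D$. Otherwise $|C|=1$ and $|X|\le\max(2,\lambda-1)$, so again $|X|+|C|<D$. Thus there is no obstruction. ∎
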